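\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\jj}{\mathrm{j}}

\begin{document}

\title{Smoothing Traffic Flow from Any Initial State\\ via One Autonomous Vehicle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One autonomous vehicle is known to stabilize ring-road traffic near an equilibrium, but a developed stop-and-go wave is far from equilibrium. In this paper, we prove that one autonomous vehicle stabilizes the nonlinear system globally, for any number of heterogeneous human drivers and any positive velocity in the reachable range. The controller has bounded acceleration and a safety guarantee. It uses on-board measurements only, and it knows neither the drivers' models, nor the number $n$ of vehicles, nor the road length $L$. For the standard car-following models, we show that the same controller settles the traffic in time $O(n+L)$, even if the drivers are string unstable. This order is optimal among all controllers. We also show that, with string unstable drivers, no controller can keep all perturbations of size exponentially small in $n$ from growing to a fixed size.
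\end{abstract}

\begin{IEEEkeywords}
Autonomous vehicle, mixed traffic flow, global stabilizability, settling time.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{ense} traffic can break down into stop-and-go waves without any bottleneck~\cite{sugiyama}. Field experiments on a ring road have shown that one autonomous vehicle (AV) among about twenty human-driven vehicles (HDVs) can remove such waves~\cite{stern}. It is natural to ask whether this is always possible, and how long it takes when the ring is large.

The theory of this problem has mainly been developed near an equilibrium. Following Cui \textit{et al.}~\cite{cui}, Zheng, Wang and Li~\cite{zheng} proved that the linearized ring with one AV and identical HDVs is stabilizable, and they identified the range of reachable velocities. Wang \textit{et al.}~\cite{wang} treated heterogeneous HDVs under a generic algebraic condition. Linear studies of disturbance propagation, penetration rates and buffer vehicles include~\cite{giammarino,bahavarnia,korbmacher}. The result closest to ours is due to Hayat, Piccoli and Truong~\cite{hayat}. For the nonlinear Bando--follow-the-leader model, they obtained local exponential stability by proportional or proportional-integral control, with a decay rate independent of $n$. The domain of attraction and the stabilization time in their result depend on $n$.

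Global results are available in other settings. Karafyllis \textit{et al.}~\cite{karafyllis} stabilize a ring on which every vehicle is controlled. Cao, Gong and Keimer~\cite{cao} prove global convergence of a Bando--follow-the-leader platoon behind a leader of constant velocity on an open road, under conditions on the parameters. On a ring, however, the AV cannot simply hold its velocity, because it may run into the tail of its own platoon. Jam-absorption driving~\cite{nishi} first opens a gap by slowing down, but this maneuver may itself cause secondary jams~\cite{nishi2}.

In this paper, we study the nonlinear ring without any smallness condition on the initial state. Our contributions are as follows.
\begin{enumerate}
\item We prove that one AV stabilizes the nonlinear heterogeneous ring globally (Theorem~\ref{thm:global}). This upgrades the stabilizability theorem of~\cite{zheng} on the whole range of positive velocities found there. The drivers need only satisfy monotonicity and well-posedness conditions. The controller is explicit, model-free and bounded, and it comes with a guarantee on the spacing of the AV. To our knowledge, this is the first global result for a ring with a single AV.
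\item For car-following laws that are analytic near their equilibria and that close large gaps, we prove that the error is at most $Ce^{-t/(CN)}$ for all $t\ge CN$ (Theorem~\ref{thm:time}). Here $N$ is $n+L$ plus a logarithmic term, and $C$ is independent of $n$, $L$ and the initial state. The optimal velocity model (OVM) used in~\cite{zheng} and the intelligent driver model (IDM) are covered.
\item We establish two limits that hold for every controller. The worst-case settling time is at least of order $n+L$ (Theorem~\ref{thm:lower}). For string unstable drivers, the worst-case transient amplification is exponential in $n$ (Theorem~\ref{thm:fragile}).
\end{enumerate}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:global} gives the controller and proves global stabilizability. Section~\ref{sec:time} bounds the settling time, Section~\ref{sec:limits} proves the two limits, and Section~\ref{sec:conclusion} concludes. The Appendix checks our assumptions for the standard models.

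\section{Nonlinear Modeling of Mixed Traffic Systems}\label{sec:model}

We use the setting of~\cite{zheng} without linearizing it. There are $n\ge2$ vehicles on a single-lane ring of length $L$, and vehicle 1 is the AV. Vehicle $i$ has position $p_i$ and velocity $v_i=\dot p_i$. The spacings are $s_i=p_{i-1}-p_i$ for $i\ge2$ and $s_1=p_n+L-p_1$, so that $\sum_i s_i=L$. We fix a desired velocity $v^*>0$ and write $x_+=\max\{x,0\}$.

\subsection{Modeling Human-driven Vehicles}

Each HDV has its own car-following law:
\begin{equation}\label{eq:hdv}
\dot s_i=v_{i-1}-v_i,\qquad \dot v_i=F_i(s_i,\dot s_i,v_i),\qquad i=2,\dots,n.
\end{equation}
Vehicles do not reverse, so $F_i$ is replaced by its positive part when $v_i=0$. Precisely, $v_i\ge0$, and $v_i-\int F_i\,dt$ is nondecreasing and is constant on intervals where $v_i>0$. This is the usual reflection at zero. Solutions are unique and depend continuously on the data, and locally uniform limits of solutions are solutions. The reflection is never active for the OVM.

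\begin{assumption}\label{as:1}
There are constants $\underline s\in\mathbb R$ and $\bar v>v^*$ such that each law $F=F_i$ has the following properties.
\begin{itemize}
\item[(A1)] $F(s,w,v)$ is locally Lipschitz on $\mathcal X=[\underline s,\infty)\times[-\bar v,\bar v]\times[0,\bar v]$. It is nondecreasing in $w$, nonincreasing in $v$, and nondecreasing in $s$ when $w\le0$.
\item[(A2)] For each $c\in(0,v^*]$, the function $F(\cdot,0,c)$ has exactly one zero $S(c)$, and $F(S(c),0,\cdot)$ vanishes only at $c$.
\item[(A3)] There is a closed set $\mathcal D\subseteq[\underline s,\infty)\times[0,\bar v]$ that is forward invariant whenever the preceding vehicle has velocity in $[0,\bar v]$. It contains all $(s,c)$ with $0<c\le v^*$ and $s\ge S(c)$.
\end{itemize}
\end{assumption}

Condition (A1) is a weak global form of the usual sign conditions on driver behavior~\cite{wilson}. Condition (A2) defines the equilibrium spacing $S_i(c)$, which is strictly increasing in $c$. We put $s_i^*=S_i(v^*)$. Condition (A3) keeps the model well posed. If $\underline s>0$, it also excludes collisions caused by HDVs. We allow $\underline s\le0$ because the OVM is not collision-free from arbitrary states.

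\subsection{Modeling Mixed Traffic Systems}

The AV obeys $\dot v_1=u$. It has an acceleration limit $b>0$ and a required minimum spacing $d\ge0$. An initial state is \emph{admissible} if $\sum_i s_i=L$, $s_1\ge0$, $v_1\in[0,\bar v]$, and $(s_i,v_i)\in\mathcal D_i$ for $i\ge2$. We measure the error by
\[
e(t)=\max\Big\{\max_{i\ge1}|v_i(t)-v^*|,\ \max_{i\ge2}|s_i(t)-s_i^*|\Big\}.
\]
At the equilibrium $e=0$, the AV has spacing $d+\mu$, where
\begin{equation}\label{eq:mu}
\mu=L-d-\sum_{i=2}^n s_i^*.
\end{equation}
We call $v^*$ \emph{reachable} if $\mu>0$. For identical drivers and $d=0$, this reads $S(v^*)<L/(n-1)$, which is the range in~\cite[Cor.~1]{zheng}.

\section{Global Stabilizability}\label{sec:global}

\subsection{Control Strategy}

The AV monitors a braking margin of the type used in~\cite{gipps,zheng}:
\begin{equation}\label{eq:m}
\begin{aligned}
m&=s_1-d-\frac{(v_1^2-v_n^2)_+}{2b}\\
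&=\mu+\sum_{i=2}^n(s_i^*-s_i)-\frac{(v_1^2-v_n^2)_+}{2b}.
\end{aligned}
\end{equation}
Fix $T_0\ge\bar v/b$ and put $t_0=0$. For $k=0,1,\dots$, the controller alternates between two phases.
\begin{itemize}
\item \emph{Attempt $k$.} From time $t_k$, apply
\begin{equation}\label{eq:u}
u=\frac{v^*-v_1}{T_k},\qquad T_k=T_0+t_k,
\end{equation}
until $t_k'=\inf\{t\ge t_k: m(t)\le0\}$. An attempt may have length zero, or it may last forever.
\item \emph{Braking phase $k$.} If $t_k'<\infty$, apply $u=-b$ until $v_1=0$, and then $u=0$, up to time $t_{k+1}=t_k'+T_0$.
\end{itemize}
Every attempt with $k\ge1$ starts from rest. The controller needs only $s_1$, $v_1$, $v_n$ and a clock.

Within an attempt, \eqref{eq:u} is a proportional law as in~\cite{hayat}. Moving slowly along a curve of equilibria is the quasi-static method of~\cite{coron}, and retuning after each failure is a standard idea of switching adaptive control~\cite{fu}.

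\subsection{Stabilizability Analysis}

We begin with two lemmas on HDVs behind a steady leader. The first uses a mechanical energy, in the spirit of~\cite{cao}.

\begin{lemma}[Bounded past]\label{lem:past}
Let $F$ satisfy Assumption~\ref{as:1}. Let $(s,v)$ be a bounded solution on $(-\infty,0]$, with values in $[\underline s,\infty)\times[0,\bar v]$, behind a vehicle of constant velocity $c\in[0,v^*]$. Then $v\equiv c$ and $s\le S(v^*)$. If $c>0$, then $s\equiv S(c)$.
\end{lemma}

\begin{IEEEproof}
\emph{Case 1: $c>0$.} Put $w=c-v$ and
\[
H=\tfrac12w^2+\int_{S(c)}^sF(z,0,c)\,dz .
\]
Then $H\ge0$, with equality only at $(S(c),c)$. Almost everywhere,
\[
\dot H=-w\,[F(s,w,v)-F(s,0,c)]-w\,[\dot v-F(s,w,v)].
\]
The first term is nonpositive by (A1). The second bracket is nonnegative and vanishes unless $v=0$, in which case $w=c>0$. Thus $H$ is nonincreasing.

Let $\mathcal K$ be the set of limit points of $(s,v)$ as $t\to-\infty$. It is compact and nonempty, it is a union of complete solutions, and $H$ is constant on it. Along these solutions both terms above vanish. Hence they are $C^1$, with $\dot v=F(s,w,v)$, and $F(s,w,v)=F(s,0,c)$ wherever $w\ne0$.

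Take a point of $\mathcal K$ that maximizes $|w|$, and suppose $w\ne0$ there. At this point $\dot v=0$, so $F(s,w,v)=F(s,0,c)=0$ and $s=S(c)$. By (A1), $F(s,0,v)$ lies between these two values, so it vanishes too. This contradicts (A2). Therefore $w=0$ on $\mathcal K$, which forces $F(s,0,c)=0$ and $H=0$ on $\mathcal K$. By monotonicity, $H\equiv0$ on the original solution.

\emph{Case 2: $c=0$.} Now $s$ is nonincreasing and has a finite limit $s_-$ as $t\to-\infty$. The function $v=-\dot s$ is integrable and Lipschitz, so it tends to $0$ there. If $F(s_-,0,0)>0$, then $\dot v$ has a positive lower bound near $-\infty$, which is impossible. Hence $F(s,-v,v)\le F(s_-,0,0)\le0$. So $v$ is nonincreasing, and $v\equiv0$. Finally, $s_-<S(v^*)$ because $F(S(v^*),0,0)>0$.
\end{IEEEproof}

\begin{lemma}[Nearly steady leader]\label{lem:steady}
Fix $n$. Consider uniformly bounded solutions of \eqref{eq:hdv} on intervals $[-\ell_k,0]$, where $\ell_k\to\infty$, with values in the sets $\mathcal D_i$. Suppose $v_1^{(k)}\to c\in[0,v^*]$ locally uniformly. Then, for $i\ge2$,
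\[
v_i^{(k)}(0)\to c,\qquad \limsup_k s_i^{(k)}(0)\le s_i^*,
\]
and $s_i^{(k)}(0)\to S_i(c)$ if $c>0$. The laws may depend on $k$ if they converge locally uniformly on $\mathcal X$ to laws $F_i$ satisfying Assumption~\ref{as:1}.
\end{lemma}

\begin{IEEEproof}
By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly to a bounded solution on $(-\infty,0]$ with $v_1\equiv c$. Apply Lemma~\ref{lem:past} to $i=2,\dots,n$ in turn.
\end{IEEEproof}

\begin{theorem}\label{thm:global}
Suppose that Assumption~\ref{as:1} holds and $\mu>0$. For every admissible initial state, the controller above has the following properties.
\begin{enumerate}
\item The solution exists for all $t\ge0$, with $|u|\le b$ and $0\le v_1\le\bar v$.
\item If $m(0)\ge0$ and $\dot v_n\ge-b$ almost everywhere, then $s_1(t)\ge d$ for all $t$. In any case,
\begin{equation}\label{eq:s1}
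s_1(t)\ge\min\{s_1(0),d\}-\bar v^2/(2b).
\end{equation}
\item There are finitely many braking phases, and $e(t)\to0$.
\item The equilibrium is Lyapunov stable: for each $\delta>0$, if $e(0)$ is small enough, then the AV never enters a braking phase and $e(t)<\delta$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: existence and safety.} Statement 1 follows from (A3), $T_k\ge\bar v/b$ and $t_{k+1}\ge t_k+T_0$.

During an attempt of positive length, $m\ge0$ and hence $s_1\ge d$. Before the first such attempt, and after each of them until the next one, the AV travels at most $\bar v^2/(2b)$. Since $v_n\ge0$, this gives \eqref{eq:s1}. It follows that
\begin{equation}\label{eq:bounded}
\sum_{i=2}^n|s_i|\le L+\bar v^2/(2b)+2n|\underline s|.
\end{equation}

Now let $\dot v_n\ge-b$, and consider a braking phase. Almost everywhere on $\{v_1\le v_n\}$ we have $\dot m=v_n-v_1\ge0$. On $\{v_1>v_n\}$ we have $u=-b$, so $\dot m=v_n(1+\dot v_n/b)\ge0$. Thus $m(0)\ge0$ implies $m\ge0$ for all time, which proves statement 2.

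\emph{Step 2: convergence.} Suppose that every $t_k'$ is finite. Then $T_k\to\infty$, and $0\le v_1\le v^*$ after time $t_1$. Put $\ell_k=t_k'-t_k$.

If $(\ell_k)$ is unbounded, pass to a subsequence with $\ell_k\to\infty$ and $v_1(t_k')\to c$. Since $|\dot v_1|\le v^*/T_k$ during attempt $k\ge1$, we have $v_1(t_k'+\cdot)\to c$ locally uniformly on $(-\infty,0]$. If $(\ell_k)$ is bounded, then $v_1\le v^*\ell_k/T_k$ on $[t_k,t_{k+1}]$. So $v_1(t)\to0$, and the same conclusion holds with $c=0$.

In both cases, Lemma~\ref{lem:steady} and \eqref{eq:m} give $\liminf m(t_k')\ge\mu>0$ along the subsequence. This contradicts $m(t_k')\le0$. Hence some attempt lasts forever. Then $v_1\to v^*$, and Lemma~\ref{lem:steady} gives $e(t)\to0$.

\emph{Step 3: stability.} We may assume that $e\le\delta$ implies $m>0$. Suppose there are solutions with $e^{(k)}(0)\to0$ that first reach $e^{(k)}=\delta$ at times $\ell_k$. Until then the AV is in attempt 0, so $|v_1^{(k)}-v^*|\le e^{(k)}(0)$. Continuous dependence gives $\ell_k\to\infty$. Lemma~\ref{lem:steady} then gives $e^{(k)}(\ell_k)\to0$, a contradiction.
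\end{IEEEproof}

\begin{remark}[Range and safety]
The condition $\mu>0$ is sharp up to its endpoint. Indeed, if any input gives $v_1\to v^*$ with $s_1$ bounded below, then $s_1\to d+\mu$ by Lemma~\ref{lem:steady}. By (A1), the condition $\dot v_n\ge-b$ holds automatically when $b\ge-F_n(\underline s,-\bar v,\bar v)$. If in addition $\underline s>0$, $d>0$ and $m(0)\ge0$, no collision occurs anywhere on the ring.
\end{remark}

\begin{remark}[Local rate]
Suppose the laws are $C^1$ near the equilibrium, and eliminate $s_1$. During attempt 0, the closed-loop Jacobian is block triangular. Its eigenvalues are $-1/T_0$ and the roots of $\lambda^2+\alpha_{i2}\lambda+\alpha_{i1}$, with coefficients as in \eqref{eq:alpha} below. So, if these coefficients are positive, the controller retains a local exponential rate as in~\cite{hayat}, and the algebraic condition of~\cite{wang} is not needed.
\end{remark}

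\section{Optimal Settling Time}\label{sec:time}

The proof of Theorem~\ref{thm:global} gives no time bound. A direct vehicle-by-vehicle estimate loses a constant factor at each HDV, and so it would require $T_k$ to be exponential in $n$. In this section, we show that a time constant of order $n+L$ is enough.

As in~\cite{zheng}, the linearization at $(S(c),0,c)$ is described by
\begin{equation}\label{eq:alpha}
\alpha_1=\partial_sF,\qquad\alpha_2=\partial_wF-\partial_vF,\qquad\alpha_3=\partial_wF .
\end{equation}

\begin{assumption}\label{as:2}
The laws are drawn from a family $\mathcal F$, independent of $n$ and $L$, whose members satisfy Assumption~\ref{as:1} with the same $\underline s$ and $\bar v$. In addition, the following hold.
\begin{itemize}
\item[(B1)] $\mathcal F$ is compact under locally uniform convergence on $\mathcal X$. For example, it may be finite.
\item[(B2)] For each $c_0\in(0,v^*)$ there is $r>0$ with this property. For all $F\in\mathcal F$ and $c\in[c_0,v^*]$, the real ball of radius $r$ about $(S(c),0,c)$ lies in $\mathcal X$, and $F$ extends holomorphically to the complex ball with $|F|\le1/r$. At its center, $\alpha_1\ge r$ and $\alpha_2-\alpha_3\ge r$.
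\item[(B3)] There are $\kappa>v^*$, $\sigma$, $C_0$, and numbers $\beta_F\in[0,C_0]$, such that every solution in $\mathcal D$ with $s\ge\sigma$ on $[t',t]$ satisfies
\begin{equation}\label{eq:catch}
\int_{t'}^tv\ge\kappa(t-t')+\beta_F\big(s(t)-s(t')\big)-C_0.
\end{equation}
\end{itemize}
\end{assumption}

Condition (B3) says that a driver with a large gap catches up. No string stability is assumed. We fix physical units and put
\[
N=n+L+\big(\ln(1/\mu)\big)_+ .
\]
Constants below may depend on $\mathcal F$, $\underline s$, $\bar v$, $v^*$, $d$, $b$, $T_0$ and an auxiliary velocity $c_0\in(0,v^*/2]$. They never depend on $n$, $L$, $\mu$, the choice of laws in $\mathcal F$, or the initial state. The value of $C$ may change from line to line. The velocity $c_0$ will be fixed in the proof of Theorem~\ref{thm:time}, and we write $I=[c_0,v^*]$.

\subsection{Closing of Long Gaps}

The next lemma compares the platoon with Newell's model~\cite{newell}.

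\begin{lemma}[Excess length]\label{lem:queue}
Suppose each HDV $i$ satisfies \eqref{eq:catch} with a threshold $\sigma_i$, a coefficient $\beta_i\ge0$, and common constants $\kappa>0$ and $C_0\ge0$. For $1\le i<n$, define
\[
E_i=\max_{i<j\le n}\Big\{\sum_{l=i+1}^j(s_l-\sigma_l-C_0)+\beta_j(s_j-\sigma_j)_+\Big\}.
\]
If $v_i\le\kappa'<\kappa$ on $[t',t]$, then
\begin{equation}\label{eq:queue}
E_i(t)\le\big(E_i(t')+C_0-(\kappa-\kappa')(t-t')\big)_+ .
\end{equation}
Moreover, $E_i\le0$ implies $s_{i+1}\le\sigma_{i+1}+C_0$ and, if $i+1<n$, also $E_{i+1}\le\sigma_{i+1}+C_0-\underline s$.
\end{lemma}

\begin{IEEEproof}
Put $P_j(t)=p_j(t)-\kappa t+\sum_{l=2}^j(\sigma_l+C_0)$ and $Q_j=P_j-\beta_j(s_j-\sigma_j)_+$. Then $E_i=P_i-\min_{j>i}Q_j$. We claim that
\begin{equation}\label{eq:minplus}
Q_j(t)\ge\min\Big\{Q_j(t')-C_0,\ \min_{[t',t]}P_{j-1}\Big\}.
\end{equation}
If $s_j(t)\le\sigma_j$, then $Q_j(t)\ge P_{j-1}(t)$. If $s_j>\sigma_j$ on all of $[t',t]$, then \eqref{eq:catch} gives $Q_j(t)\ge Q_j(t')-C_0$. Otherwise, let $t''$ be the last time at which $s_j=\sigma_j$. Then \eqref{eq:catch} gives $Q_j(t)\ge Q_j(t'')-C_0=P_{j-1}(t'')$. This proves the claim.

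Since \eqref{eq:minplus} holds for every $t\ge t'$ and $P_l\ge Q_l$, induction on $j>i$ yields
\[
Q_j(t)\ge\min\Big\{\min_{l>i}Q_l(t')-C_0,\ \min_{[t',t]}P_i\Big\}.
\]
Now \eqref{eq:queue} follows from $\dot P_i\le-(\kappa-\kappa')$. The last statement is immediate from the definition of $E_i$.
\end{IEEEproof}

\subsection{Propagation of a Slow Ramp}

Write $X_i=(s_i,v_i)$ and $\bar X_i(c)=(S_i(c),c)$. Where $v_i>0$, equation \eqref{eq:hdv} has the form $\dot X_i=f_i(X_i,v_{i-1})$. Define
\[
A_i(\xi,c)=\int_0^1\partial_Xf_i(\bar X_i(c)+z\xi,c)\,dz ,
\]
so that $f_i(\bar X_i(c)+\xi,c)=A_i(\xi,c)\xi$.

By (B2), the implicit function theorem and Cauchy's estimates, there is $\rho>0$ such that $\bar X_i$ and $A_i$ are holomorphic for $|\xi|<\rho$ and $\operatorname{dist}(c,I)<\rho$. They are uniformly bounded there, together with their first two derivatives. For $c\in I$, we have $S_i'(c)=(\alpha_2-\alpha_3)/\alpha_1\ge r_1$ with a constant $r_1>0$, and
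\[
A_i(0,c)=\begin{bmatrix}0&-1\\ \alpha_1&-\alpha_2\end{bmatrix}
\]
lies in a fixed compact set $\mathcal H$ of Hurwitz matrices. We use the following standard fact.

\begin{lemma}[Frozen coefficients]\label{lem:frozen}
There are $\ell_0,\rho_0,M_0,\lambda>0$ with this property. Suppose a continuous complex matrix function $B$ stays within $\rho_0$ of a single member of $\mathcal H$ on each interval of length at most $\ell_0$. Then the transition matrix of $\dot\zeta=B\zeta$ satisfies $\|\Phi(\ell,\ell')\|\le M_0e^{-\lambda(\ell-\ell')}$ for $\ell\ge\ell'$.
\end{lemma}

\begin{IEEEproof}
Choose $\ell_0$ such that $\|e^{A\ell_0}\|\le1/4$ for all $A\in\mathcal H$. For small $\rho_0$, Gronwall's inequality bounds the transition over a step of length $\ell_0$ by $1/2$, and over a shorter step by a constant.
\end{IEEEproof}

The next lemma is the main estimate. It provides a solution in which every HDV repeats the ramp of the AV, up to a time shift and a small \emph{relative} error. Passing to the next vehicle costs one time derivative. We pay for it by shrinking a domain of complex time, as in weighted proofs of the Cauchy--Kovalevskaya theorem~\cite{walter} and in Neishtadt's analysis of slow--fast systems~\cite{neishtadt}.

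\begin{lemma}[Reference solution]\label{lem:ramp}
For each $\eta>0$ there are $K,\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $0\le a\le v^*-c_0$ and $\hat v_1(t)=v^*-ae^{-\eps t}$. Then \eqref{eq:hdv} has a solution $\hat X_2,\dots,\hat X_n$ on $t>Kn$ behind $\hat v_1$, and there are functions $h_i(t)=a\Gamma_ie^{-\eps t}$ with constants $\Gamma_i>0$, such that $h_i\le ae^{-\eps t/2}$ and
\begin{equation}\label{eq:ramp}
|\hat X_i-\bar X_i(v^*-h_{i-1})|+|\hat v_{i-1}-(v^*-h_{i-1})|\le\eta\,h_{i-1}
\end{equation}
for $i=2,\dots,n$.
\end{lemma}

\begin{IEEEproof}
We will choose a constant $M$, then a small $\theta\in(0,1]$, then a large $K\ge1$, and finally a small $\eps_0$. For complex $t$, put $x=\operatorname{Re}t$ and
\[
\Delta_l=x-|\operatorname{Im}t|/\theta-Kl,\qquad \Omega_l=\{t:\Delta_l>0\}.
\]
Thus $\Omega_l$ is a sector with apex $Kl$. On its closure, define the weight $W_l=(x\Delta_{l-1})^{-1/2}$. It satisfies $1/x\le W_l\le1/K$.

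Starting from $\Gamma_1=1$ and $y_1\equiv1$, we construct holomorphic solutions $\hat X_l$ on $\Omega_l$, real on the real axis, such that $\hat v_l=v^*-h_ly_l$ and
\begin{equation}\label{eq:ind}
0<\Gamma_l\le e^{\eps Kl/2},\qquad |y_l-y_{l-1}|\le MW_l\ \text{ on }\Omega_l .
\end{equation}
Suppose this has been done for $2\le l\le i-1$. Write $h=h_{i-1}$, $y=y_{i-1}$ and $c=v^*-hy$, and let $t\in\overline{\Omega_i}$.

\emph{Step 1: bounds on the preceding vehicle.} We have $\Delta_{l-1}\ge K(i-l+1)$ and $x\ge Ki$. Summing \eqref{eq:ind} gives
\begin{equation}\label{eq:y}
|y-1|\le\frac{M}{\sqrt{Ki}}\sum_{l=1}^{i}\frac1{\sqrt{Kl}}\le\frac{2M}K .
\end{equation}
For $2\le l\le i-1$, the disc of radius $\theta\Delta_l(t)/4$ about $t$ lies in $\Omega_l$. On this disc, $x$ and $\Delta_{l-1}$ are at least half their values at $t$, so $W_l\le2W_l(t)$. Also $\Delta_l(t)\ge K$, so $\Delta_l(t)\ge\Delta_{l-1}(t)/2$. Cauchy's estimate therefore gives
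\[
|\dot y_l-\dot y_{l-1}|\le16M\theta^{-1}x^{-1/2}\Delta_{l-1}^{-3/2}.
\]
Summing over $l$, and taking $K\ge32M/\theta$, we obtain
\begin{equation}\label{eq:ydot}
|\dot y|\le\frac{16M}{\theta\sqrt x}\sum_{l\ge1}(\Delta_{i-1}+Kl)^{-3/2}\le\frac{32M}{\theta K}W_i\le W_i .
\end{equation}
Next, $|h|\le ae^{-\eps x/2}$ by \eqref{eq:ind}. Since $\eps xe^{-\eps x/2}\le1$,
\begin{equation}\label{eq:h}
\eps|h|\le v^*W_i,\qquad \big|h-|h|\big|\le\eps|h|\,|\operatorname{Im}t|\le v^*\theta .
\end{equation}
Hence $c$ is within $v^*(\theta+2M/K)$ of the real velocity $\bar c=v^*-|h|\in I$, which is $\eps v^*$-Lipschitz in $t$.

\emph{Step 2: the equation of vehicle $i$.} Let $A^*=A_i(0,v^*)$ and $q=(A^*+\eps)^{-1}\bar X_i'(v^*)$, where $\eps$ stands for $\eps$ times the identity. For small $\eps_0$, we have $|q|\le C$. We look for a solution of the form
\[
\hat X_i=\bar X_i(c)+\xi,\qquad \xi=h\,(\eps qy+\zeta).
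\]
Put $A=A_i(\xi,c)$ and use $\dot c=h(\eps y-\dot y)$. Direct substitution shows that $\hat X_i$ solves $\dot X=f_i(X,c)$ provided that
\begin{equation}\label{eq:zeta}
\dot\zeta=(A+\eps)\zeta+R,
\end{equation}
where
\begin{align*}
R={}&\eps y\big[(A-A^*)q+\bar X_i'(v^*)-\bar X_i'(c)\big]\\
&+(\bar X_i'(c)-\eps q)\dot y .
\end{align*}
Suppose that $|\zeta|\le M/K\le1/2$. For small $\theta$, $M/K$ and $\eps_0$, the pair $(\xi,c)$ lies well inside the domain of $A_i$. Moreover $|\xi|+|c-v^*|\le C|h|$, so the square bracket is at most $C|h|$. By \eqref{eq:ydot} and \eqref{eq:h},
\[
|R|\le C_1W_i,
\]
where $C_1$ is independent of $M$, $\theta$, $K$, $\eps$ and $i$. We now fix
\[
M=2M_0C_1\int_0^\infty(1+\ell)e^{-\lambda\ell}\,d\ell .
\]

\emph{Step 3: integration along rays.} Solve \eqref{eq:zeta} with $\zeta(Ki)=0$ along each ray $t=Ki+\ell e^{\jj\phi}$ in $\Omega_i$, where $\jj=\sqrt{-1}$. As long as $|\zeta|\le M/K$, the matrix $e^{\jj\phi}(A+\eps)$ is within $C(\theta+\eps+M/K)$ of $A_i(0,\bar c)\in\mathcal H$. The latter changes by at most $C\eps\ell_0$ over a length $\ell_0$. So Lemma~\ref{lem:frozen} applies if $\theta$, $M/K$ and $\eps_0$ are small.

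Along the ray, $x$ and $\Delta_{i-1}$ are at least $1$ and have slopes in $[0,1]$. Hence $W_i(\ell')\le(1+\ell-\ell')W_i(\ell)$ for $\ell'\le\ell$. Variation of constants gives
\begin{equation}\label{eq:zbound}
|\zeta|\le\tfrac12MW_i\le M/(2K).
\end{equation}
By continuation, $\zeta$ exists on the whole ray and satisfies \eqref{eq:zbound}. The solution along the segment from $Ki$ to $t$ depends holomorphically on the parameter $t$. Therefore $\zeta$ is a holomorphic solution on $\Omega_i$, and it is real for real $t$.

\emph{Step 4: closing the induction.} Let $q_2$ and $\zeta_2$ be the second components of $q$ and $\zeta$, and put $\gamma=1-\eps q_2$. Then $\hat v_i=v^*-\gamma h\,(y-\zeta_2/\gamma)$. Set $\Gamma_i=\gamma\Gamma_{i-1}$ and $y_i=y-\zeta_2/\gamma$. For large $K$ and small $\eps_0$, we have $1/2\le\gamma\le e^{\eps K/2}$. So \eqref{eq:zbound} gives \eqref{eq:ind} for $l=i$.

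Finally, let $t>Kn$ be real. By \eqref{eq:y} and \eqref{eq:zbound}, the left side of \eqref{eq:ramp} is at most $C(\eps+M/K)h_{i-1}$. This is at most $\eta h_{i-1}$ for large $K$ and small $\eps_0$.
\end{IEEEproof}

\subsection{Settling Time Analysis}

We next show that the actual solution joins the reference solution, one vehicle at a time, with a bounded delay per vehicle. Since \eqref{eq:hdv} does not involve $s_1$, we may prolong any attempt forever by ignoring the braking rule.

\begin{lemma}[One attempt]\label{lem:attempt}
Let $\mu>0$. There is a constant $C_*\ge1$ with the following property. Prolong an attempt with time constant $T$ forever, and measure time from its start. Put $t^\circ=T\ln\frac{v^*}{v^*-c_0}\le T$. Then, for $t\ge t^\circ+C_*N$,
\[
m(t)>0,\qquad e(t)\le C_*\exp\Big(-\frac{t-t^\circ-C_*N}{C_*T}\Big).
\]
\end{lemma}

\begin{IEEEproof}
Define $E_i$ with the constants of (B3), and put $\kappa'=(\kappa+v^*)/2$.

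\emph{Step 1: choice of constants.} For every $\rho_1>0$ there are $\tau,\eta_1>0$ with the following property. If $c\in I$ is constant, and $s_i\le\sigma+C_0$ and $|v_{i-1}-c|\le\eta_1$ on $[t-\tau,t]$, then
\begin{equation}\label{eq:entry}
|X_i(t)-\bar X_i(c)|\le\rho_1 .
\end{equation}
Otherwise, take counterexamples with $\tau\to\infty$ and $\eta_1\to0$. By (B1), we may assume that their laws and velocities $c$ converge. The zero $S(c)$ is continuous in $(F,c)$ by (A1) and (A2). This contradicts Lemma~\ref{lem:steady} for one HDV.

We first choose $\rho_1\le\kappa'-v^*$ small enough for the use of Lemma~\ref{lem:frozen} in Step 3, which fixes $\tau$ and $\eta_1$. We then choose $\eta\le\rho_1$ with
\[
(1+v^*)\eta\le\eta_1/2,\qquad(1+\bar v/b)\eta\le r_1 .
\]
Take $K$ and $\eps_0$ from Lemma~\ref{lem:ramp}, and decrease $\eps_0$ so that $\eps_0v^*\tau\le\eta_1/2$ and $\eps_0\ell_0\le\rho_1$. Put $T_*=\max\{T_0,1/\eps_0\}$ and $\nu=\min\{\lambda/2,1/T_*\}$.

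\emph{Step 2: the reference solution.} If $T>T_*$, the attempt starts from rest, so $v_1=v^*-(v^*-c_0)e^{-(t-t^\circ)/T}$. We use Lemma~\ref{lem:ramp} with $\eps=1/T$ and $a=v^*-c_0$, shifted in time by $t^\circ$. Then $\hat v_1=v_1$. If $T\le T_*$, we use the equilibrium as the reference, with all $h_i=0$. Then $|v_1-\hat v_1|\le\bar ve^{-t/T_*}$.

We claim that there are times $\tau_i$ such that, for $t\ge\tau_i$,
\begin{equation}\label{eq:lock}
|X_i-\hat X_i|\le\eta e^{-\nu(t-\tau_i)},\qquad E_i\le0 .
\end{equation}
Here $X_1=v_1$, and the second condition is omitted for $i=n$.

In both cases, $v_1\le\kappa'$ after a bounded time, and $E_1\le CN$ at that time by \eqref{eq:bounded}. So Lemma~\ref{lem:queue} gives \eqref{eq:lock} for $i=1$, with $t^\circ+Kn<\tau_1\le t^\circ+CN$.

\emph{Step 3: induction.} Assume \eqref{eq:lock} for $i-1$, and put $c(t)=v^*-h_{i-1}(t)\in I$. For $t\ge\tau_{i-1}$, we have
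\[
s_i\le\sigma+C_0,\qquad|v_{i-1}-c|\le(1+v^*)\eta,\qquad|\dot c|\le\eps_0v^* .
\]
Hence \eqref{eq:entry} holds with $c=c(t)$ for all $t\ge\tau'=\tau_{i-1}+\tau$. For these times, the difference $D=X_i-\hat X_i$ satisfies
\[
\dot D=B(t)D+O(|v_{i-1}-\hat v_{i-1}|),
\]
where $B(t)=\int_0^1\partial_Xf_i(\hat X_i+zD,\hat v_{i-1})\,dz$. This matrix is within $C\rho_1$ of $A_i(0,c(t))$, which changes by at most $C\rho_1$ over a time $\ell_0$. For small $\rho_1$, Lemma~\ref{lem:frozen} and $\nu\le\lambda/2$ give
\[
|D(t)|\le Ce^{-\nu(t-\tau')}\qquad(t\ge\tau').
\]
Also, $v_i\le\kappa'$ for $t\ge\tau'$, and $E_i(\tau')\le\sigma+C_0-\underline s$. By \eqref{eq:queue}, $E_i\le0$ after a further bounded time. Thus \eqref{eq:lock} holds with $\tau_i=\tau_{i-1}+K'$, where $K'$ is independent of $i$. In particular, $\tau_n\le t^\circ+CN$.

\emph{Step 4: the braking margin.} By \eqref{eq:ramp},
\[
s_i^*-\hat s_i\ge(r_1-\eta)h_{i-1},\qquad|\hat v_i-\hat v_{i-1}|\le\eta h_{i-1}.
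\]
The choice of $\eta$ therefore gives $\sum_{i\ge2}(s_i^*-\hat s_i)\ge(\bar v/b)|\hat v_1-\hat v_n|$. The last term in \eqref{eq:m} is at most $(\bar v/b)|v_1-v_n|$ in absolute value. Using \eqref{eq:lock}, we obtain for $t\ge\tau_n$
\begin{align*}
m(t)&\ge\mu-Cne^{-\nu(t-\tau_n)},\\
e(t)&\le Ce^{-\nu(t-\tau_n)}+Ce^{-(t-t^\circ)/(2T)} .
\end{align*}
Both assertions follow from the definition of $N$ and $T\ge T_0$.
\end{IEEEproof}

\begin{theorem}\label{thm:time}
Under Assumption~\ref{as:2}, there is a constant $C$ with the following property. For all $n$, $L$ and $F_2,\dots,F_n\in\mathcal F$ with $\mu>0$, and every admissible initial state, all braking phases end by time $CN$, and
\[
e(t)\le Ce^{-t/(CN)}\qquad\text{for all }t\ge CN .
\]
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: a slow AV is not blocked.} By (A1), (A2), (B1) and the continuity of $S$ in $F$, the numbers
\begin{equation}\label{eq:g}
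g=\min_{F\in\mathcal F}\big(S(v^*)-S(v^*/2)\big)
\end{equation}
and $g_1=\frac12\min_{F\in\mathcal F}F(S(v^*/2),0,0)$ are positive. Choose $\kappa_1\in(0,v^*]$ so small that $F(S(v^*/2),-\kappa_1,\kappa_1)\ge g_1$ for all $F\in\mathcal F$, and
\[
\frac{\kappa_1^2}{2g_1}+\frac{\kappa_1^2}{8b}\le g .
\]
By (A1), $\dot v_i\ge g_1$ whenever $s_i\ge S_i(v^*/2)$ and $v_i\le\kappa_1$. Hence \eqref{eq:catch} also holds with $\kappa=\kappa_1$, $\sigma_i=S_i(v^*/2)$, $\beta_i=0$ and $C_0=\kappa_1^2/(2g_1)$.

Apply Lemma~\ref{lem:queue} with these constants, and use \eqref{eq:bounded}. There is $C_2$ such that, if $v_1\le\kappa_1/2$ on $[t-C_2N,t]$, then $E_1(t)\le0$. In that case \eqref{eq:m} gives
\begin{equation}\label{eq:slow}
m(t)\ge\mu+(n-1)\Big(g-\frac{\kappa_1^2}{2g_1}\Big)-\frac{\kappa_1^2}{8b}\ge\mu>0 .
\end{equation}
We now fix $c_0=\kappa_1/4$ and take $C_*$ from Lemma~\ref{lem:attempt}.

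\emph{Step 2: late attempts can end only at low velocity.} If attempt $k$ ends, Lemma~\ref{lem:attempt} gives
\begin{equation}\label{eq:length}
t_k'-t_k\le t^\circ+C_*N\le T_k+C_*N .
\end{equation}
Put $t_*=v^*C_*N/c_0$. Suppose $t_k\ge t_*$ and attempt $k$ ends. It starts from rest, its ramp reaches $c_0$ at elapsed time $t^\circ$, and $\dot v_1\le v^*/T_k$. Therefore
\begin{equation}\label{eq:low}
v_1\le c_0+\frac{v^*C_*N}{T_k}\le\frac{\kappa_1}2\qquad\text{on }[t_k,t_{k+1}].
\end{equation}

\emph{Step 3: the last attempt.} Let $k_*$ be the first index with $t_{k_*}\ge t_*$, if there is one. Applying \eqref{eq:length} to attempt $k_*-1$ gives $t_{k_*}\le CN$. If an attempt $k\ge k_*$ ends, then \eqref{eq:low} holds on all of $[t_{k_*},t_k']$. Since $m(t_k')\le0$, inequality \eqref{eq:slow} forces $t_k'<t_{k_*}+C_2N$.

Thus, whether or not $k_*$ exists, the last attempt starts by time $CN$, and its time constant is at most $CN$. Applying Lemma~\ref{lem:attempt} to this attempt completes the proof.
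\end{IEEEproof}

Suppose that $\mu\ge e^{-n}$ and that the equilibrium spacings are bounded below by a positive constant. Then $N\le CL$. So the traffic reaches any fixed tolerance within a bounded number of laps, however many vehicles the ring holds. The AV does not need to know the constant $C$: the rule $T_k=T_0+t_k$ finds a suitable time scale by itself.

\begin{remark}[Multiple autonomous vehicles]
Suppose there are $k$ AVs, and the equilibrium spacings of the HDVs sum to less than $L-kd$. For $d=0$, this is the range in~\cite[Cor.~2]{zheng}. Let one AV use our controller. Let the others follow the law $F=V(s)-v+\beta\dot s$ with $V(s)=\min\{\bar v,\beta(s-d)_+\}$, starting in the invariant set $\{s\ge d,\ 0\le v\le V(s)\}$. This law satisfies both assumptions, with $S(v^*)=d+v^*/\beta$. For large $\beta$ we have $\mu>0$, so Theorems~\ref{thm:global} and~\ref{thm:time} apply. The constants then depend on $\beta$, and the bound $b$ is not claimed for the additional AVs.
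\end{remark}

\section{Limits of Arbitrary Controllers}\label{sec:limits}

In this section, the AV may follow any continuous velocity profile with values in $[0,\bar v]$. It may know the models and the full state, and its acceleration is unrestricted.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{as:2}, there are $\delta_0,C>0$ with the following property. For all $n$, $L$ and laws in $\mathcal F$ with $\mu>0$, there is an admissible initial state with $m(0)>0$ from which every motion of the AV satisfies
\[
e(t)\ge\delta_0\qquad\text{for }0\le t\le(n+L)/C .
\]
\end{theorem}

\begin{IEEEproof}
Take $g$ from \eqref{eq:g} and $\delta_0=g/2$. By \eqref{eq:mu}, $n+L\le\mu+Cn$.

\emph{Case 1: $\mu\le2gn$.} Start all vehicles at velocity $v^*/2$, with $s_i=S_i(v^*/2)$ for $i\ge2$. The sum $\sum_{i\ge2}(s_i^*-s_i)$ is initially at least $g(n-1)$, and its derivative is $v_n-v_1\ge-\bar v$. So $e(t)\ge g/2$ for $t\le g(n-1)/(2\bar v)$.

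\emph{Case 2: $\mu>2gn$.} Start from the equilibrium, but move a length $\mu/2$ from $s_1$ to $s_2$. Since $|\dot s_2|\le\bar v$, we have $e(t)\ge\mu/4\ge g/2$ for $t\le\mu/(4\bar v)$.
\end{IEEEproof}

Together, Theorems~\ref{thm:time} and~\ref{thm:lower} determine the order of the best possible worst-case settling time. For each fixed tolerance below $\delta_0$, and $\mu\ge e^{-n}$, it is $\Theta(n+L)$.

The bound in Theorem~\ref{thm:time} does not improve when $e(0)$ is small, and it says nothing about the transient. The next result shows that large transients are unavoidable when the stability condition of~\cite{cui,zheng} fails. Related linear limitations are discussed in~\cite{cui,giammarino}.

\begin{theorem}\label{thm:fragile}
Suppose all HDVs share one law satisfying Assumption~\ref{as:2}, and $\alpha_2^2-\alpha_3^2-2\alpha_1<0$ at $v^*$. There are $\delta_1,C>0$ such that, for all large $n$, some initial state with $e(0)\le e^{-n/C}$ leads to $\sup_{t\ge0}e(t)\ge\delta_1$ under every motion of the AV.
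\end{theorem}

\begin{IEEEproof}
\emph{Step 1: a growing periodic pattern.} Consider an auxiliary ring of $n_0$ HDVs and no AV. Its eigenvalues $z$ at the equilibrium solve
\[
z^2+\alpha_2z+\alpha_1=e^{\jj\phi}(\alpha_3z+\alpha_1),\qquad\phi\in\tfrac{2\pi}{n_0}\mathbb Z .
\]
For small $\phi$, the root near zero has
\[
\operatorname{Re}z=\frac{\alpha_1(2\alpha_1-\alpha_2^2+\alpha_3^2)}{2(\alpha_2-\alpha_3)^3}\,\phi^2+O(\phi^3).
\]
Fix $n_0$ so large that this is positive for $\phi=2\pi/n_0$. By the unstable manifold theorem, the auxiliary ring has a nonconstant solution $Y(t)$, $t\le0$, that converges exponentially to the equilibrium as $t\to-\infty$. After a time shift, it stays in a small neighborhood where $F$ is smooth. Let $2\delta_1>0$ be the largest deviation of a coordinate of $Y(0)$ from its equilibrium value. Extend $Y_i$ periodically in the index $i$.

\emph{Step 2: the AV cannot reach the tail in time.} Let $t_f=\gamma n$, where $\gamma>0$ is small. Start the mixed system with $v_1(0)=v^*$ and $X_i(0)=Y_i(-t_f)$ for $i\ge2$. Then $e(0)\le e^{-n/C}$ for large $n$.

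Suppose that $e<\delta_1$ on $[0,t_f]$. Put $D_i(t)=|X_i(t)-Y_i(t-t_f)|$, where only the velocity is compared for $i=1$. Then $D_1\le C$. For $i\ge2$, we have $D_i(0)=0$ and $\dot D_i\le\Lambda(D_i+D_{i-1})$, with a Lipschitz constant $\Lambda$. Induction gives
\[
D_i(t_f)\le Ce^{\Lambda t_f}\frac{(\Lambda t_f)^{i-1}}{(i-1)!}.
\]
For small $\gamma$ and $i-1\ge n/2$, this is at most $C\big(e^{\Lambda\gamma}\sqrt{2e\Lambda\gamma}\big)^n$, which tends to zero. The last $n_0$ vehicles contain a full period of $Y$. Hence $e(t_f)\ge2\delta_1-o(1)$, a contradiction for large $n$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have shown that one AV with on-board sensing can bring a nonlinear heterogeneous ring to uniform flow from every admissible state, at every reachable velocity. For the standard car-following models, it does so in a time of optimal order. String instability therefore does not change the order of the settling time, although it makes the equilibrium exponentially sensitive under every controller.

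Several questions remain open. First, the time bound uses Assumption~\ref{as:2}, and we do not know whether it holds for laws that are only smooth. Its constant is not explicit, and we do not claim that the dependence on the tolerance is optimal. Second, our controller may bring the AV to rest several times, so a gentler rule with the same guarantees would be useful in practice. Finally, we have not treated reaction delays or persistent noise. In view of Theorem~\ref{thm:fragile}, a theory with noise should not be expected to keep every vehicle close to equilibrium on a large ring with one AV.

\appendix[Verification for Standard Car-following Models]

Let $V$ be the function used in~\cite{zheng}. It equals $0$ for $s\le s_{\rm st}$, equals $v_{\max}$ for $s\ge s_{\rm go}$, and in between is
\[
V(s)=\frac{v_{\max}}2\Big(1-\cos\Big(\pi\frac{s-s_{\rm st}}{s_{\rm go}-s_{\rm st}}\Big)\Big).
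\]
We consider the OVM~\cite{bando,zheng}, the Bando--follow-the-leader law~\cite{hayat,cao} with this $V$, and the IDM~\cite{treiber}:
\begin{align*}
F&=\alpha(V(s)-v)+\beta w,\\
F&=\alpha(V(s)-v)+\beta w/s^2,\\
F&=a_0\Big[1-\frac{v^4}{v_{\max}^4}-\frac{\big(s_{\rm st}+v\,(h_0-w/b_0)_+\big)^2}{s^2}\Big].
\end{align*}
For each model, let the parameters range over a compact set of positive values with $s_{\rm st}<s_{\rm go}$ and $v^*<v_{\max}\le\bar v$. Conditions (A1), (A2) and (B1) follow by inspection. Each law is analytic near $(S(c),0,c)$ for $0<c\le v^*$, with $\alpha_1>0$ and $\alpha_2>\alpha_3$. Compactness then gives (B2).

For (A3), let $v_p\in[0,\bar v]$ be the velocity of the preceding vehicle. Each set below also includes the constraint $0\le v\le\bar v$, which is preserved because $F\le0$ at $v=\bar v$.
\begin{itemize}
\item For the OVM, take $\underline s=-\bar v/\min(\alpha+\beta)$ and $\mathcal D=\{v\le(\alpha+\beta)(s-\underline s)\}$. On the slanted boundary $V(s)=0$, so $v-(\alpha+\beta)s$ has derivative $-\alpha v_p\le0$. This set contains all states with $s\ge0$.
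\item For the second law, take $\mathcal D=\{s>0,\ v+\beta(1/s-1/s_{\rm st})_+\le H_0\}$ with $H_0\ge\bar v$. For $s<s_{\rm st}$, the defining function has derivative $-\alpha v\le0$.
\item For the IDM, take $\mathcal D=\{s>0,\ v^2/2+a_0(s_{\rm st}-s)_+^2/s\le H_0\}$ with $H_0\ge\bar v^2/2$. For $s<s_{\rm st}$, the defining function has derivative at most $a_0(1-s_{\rm st}^2/s^2)v_p\le0$.
\end{itemize}
In the last two cases we can take $\underline s>0$, and every state with positive spacing lies in $\mathcal D$ when $H_0$ is large enough.

For (B3), fix $\kappa$ strictly between $v^*$ and the smallest $v_{\max}$. For the OVM and $s\ge s_{\rm go}$, we have $\alpha v=\alpha v_{\max}+\beta\dot s-\dot v$. Integration gives \eqref{eq:catch} with $\beta_F=\beta/\alpha$. For the other two laws, there are $\sigma,\gamma>0$ such that $F\ge\gamma$ whenever $s\ge\sigma$ and $v\le\kappa$. This gives \eqref{eq:catch} with $\beta_F=0$ and $C_0=\kappa^2/(2\gamma)$.

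The string unstable OVM simulated in~\cite{zheng} has $\alpha=0.6$, $\beta=0.9$, $s_{\rm st}=5$, $s_{\rm go}=35$ and $v_{\max}=30$. With $\bar v=30$, it also admits the collision-free choice $\underline s=1$ and
\[
\mathcal D=\big\{0\le v\le\min\{1.3(s-1),\ 0.9s+3.9,\ 30\}\big\}.
\]
On the two slanted sides, invariance reduces to $V(s)\le1.3(s-1)/3$ on $[1,13]$ and $V(s)\le0.9s+3.9$ on $[13,29]$. The first inequality follows from convexity and $V(13)<5$. The second follows from monotonicity and the values $V(20)=15$, $V(24)<21.2$, $V(27)<25.1$ and $V(29)<27.2$.

\end{document}
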